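\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Symp}{\operatorname{Symp}}
\newcommand{\SW}{\operatorname{SW}}
\newcommand{\ks}{\operatorname{ks}}
\newcommand{\s}{\mathfrak{s}}

\title{Relations among generalized Dehn twists and exotic loops of diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A smooth sphere of self-intersection $-2$ in a 4-manifold $M$ determines a loop of diffeomorphisms, called a generalized Dehn twist. Lin showed that these loops often generate a $\Z^\infty$-summand of $\pi_1(\Diff(M))$, and asked whether any of their nontrivial combinations are contractible in $\Homeo(M)$. We prove that for every simply-connected elliptic surface, and every complete intersection with $b_2^+>1$, they contain a $\Z^\infty$-summand of topologically trivial loops. On the $K3$ surface, an explicit combination of five twists is such a loop. The proof determines the rational linear relations among the twists in two settings: in the homeomorphism group relative to a ball, under hypotheses on the spheres and the intersection form, and in the diffeomorphism group after two stabilizations, for all closed simply-connected $M$. In both, the relations are exactly those among the cubes of the homology classes of the spheres.
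\end{abstract}

\maketitle

\section{Introduction}

Gauge theory for families shows that the diffeomorphism group of a 4-manifold can be very large. Deciding how much of this survives in the homeomorphism group is a separate problem. For a closed simply-connected 4-manifold $M$, the group $\pi_0(\Homeo(M))$ is known \cite{Freedman,Perron,Quinn,GGHKP}, but there is no comparable theorem for $\pi_1$. A loop of diffeomorphisms is called \emph{exotic} if it is a nonzero element in the kernel of
\begin{equation}\label{eq:map}
\pi_1(\Diff(M))\longrightarrow\pi_1(\Homeo(M)).
\end{equation}

This paper finds relations among the loops that Lin \cite{Lin} detected with the family Seiberg--Witten invariant. The relations fail smoothly, so they produce exotic loops. We begin with the applications and then state the relations. All manifolds and spheres are oriented, and $\Z^\infty$ denotes a countably infinite direct sum.

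\subsection{4-manifolds with infinitely many exotic loops}
Ruberman \cite{Ruberman} found the first exotic diffeomorphisms. Examples on irreducible closed 4-manifolds are due to Baraglia--Konno \cite{BK}, and examples on $S^4$ and on homotopy $K3$ surfaces appear in \cite{KPT}. Turning to loops, Watanabe \cite{Watanabe} found exotic ones on $D^4$. Auckly--Ruberman \cite{AR} constructed, for each $k\geq1$, manifolds for which the kernel of $\pi_k(\Diff)\to\pi_k(\Homeo)$ has a $\Z^\infty$-summand. Their manifolds are connected sums with copies of $S^2\times S^2$.

For complex surfaces, Smirnov \cite{Smirnov} found loops of infinite order, and Baraglia \cite{Baraglia} found a $\Z^\infty$-summand in $\pi_1(\Diff(K3))$. Lin \cite{Lin} associated a loop $\gamma_S$, the \emph{generalized Dehn twist}, to each smoothly embedded sphere $S$ of self-intersection $-2$ (a \emph{$-2$-sphere}). He showed that these loops generate a $\Z^\infty$-summand for a large class of manifolds. Each $\gamma_S$ is topologically nontrivial, and Lin asked whether the summand contains any exotic element \cite[Remark 2]{Lin}. The problem is also recorded in \cite[Section 1]{AR} and \cite[Section 3.2]{Konno}.

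We call a $-2$-sphere $S$ in a closed simply-connected $M$ \emph{simple} if $M\setminus S$ is simply-connected and $[S]$ is not characteristic. Both conditions hold if $S$ meets another $-2$-sphere transversely in exactly one point. We write $d(\s)$ for the expected dimension of the Seiberg--Witten moduli space of a $\mathrm{spin}^c$ structure $\s$.

\begin{introthm}\label{thm:A}
Let $M$ be a closed simply-connected smooth 4-manifold with $b_2^+(M)>1$ and $b_2^-(M)>1$. Suppose $M$ contains infinitely many simple $-2$-spheres in distinct homology classes, and $\SW(M,\s)\neq0$ for some $\s$ with $d(\s)=0$. Then the kernel of \eqref{eq:map} has a $\Z^\infty$-summand.

If $\SW(M,\s)=\pm1$, then $\pi_1(\Diff(M))$ itself has a $\Z^\infty$-summand that lies in this kernel and consists of linear combinations of generalized Dehn twists.
\end{introthm}

Our methods also apply to elliptic surfaces with $b_2^+=1$, and give the following examples.

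\begin{introcor}\label{cor:B}
Let $M$ be a simply-connected elliptic surface, a complete intersection surface with $b_2^+>1$, or a blow-up of one of these. Then $\pi_1(\Diff(M))$ has a summand $Z\cong\Z^\infty$, consisting of combinations of generalized Dehn twists, that maps to zero in $\pi_1(\Homeo(M))$. Moreover:
\begin{enumerate}
\item For a suitable K\"ahler form $\omega$, no nonzero element of $Z$ comes from $\pi_1(\Symp(M,\omega))$.
\item A subgroup of $Z$ of infinite rank becomes smoothly trivial in $M\#2(S^2\times S^2)$.
\item For every $k\geq1$, the kernel of $H_k(\Diff_0(M);\Z)\to H_k(\Homeo_0(M);\Z)$ has a $\Z^\infty$-summand.
\item There are infinitely many non-isomorphic smooth $M$-bundles over $S^2$ that are topologically trivial.
\end{enumerate}
\end{introcor}

The list includes $K3$, the Dolgachev surfaces and $\mathbb{CP}^2\#n\overline{\mathbb{CP}}{}^2$ for $n\geq9$. To our knowledge, the kernel of \eqref{eq:map} was not previously known to have infinite rank for any irreducible closed simply-connected 4-manifold. On $K3$ we can write down an exotic loop.

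\begin{introcor}\label{cor:C}
Take an elliptic $K3$ surface with fiber class $F$ and a singular fiber of type $\widetilde E_8$. Let $\alpha$ be the class of a component in the $E_8$-subdiagram. There are simple $-2$-spheres $S_n$ in the classes $\alpha+nF$, and for any choice of them,
\[
\gamma_{S_0}-4\gamma_{S_1}+6\gamma_{S_2}-4\gamma_{S_3}+\gamma_{S_4}
\]
has infinite order in $\pi_1(\Diff(K3))$ and vanishes in $\pi_1(\Homeo(K3))$.
\end{introcor}

\subsection{Statement of the relations}
Fix a smooth closed 4-ball $D\subset M$, and isotope each sphere off $D$. Let $\Homeo(M,D)$ be the group of homeomorphisms fixing $D$ pointwise. Connected sums with $S^2\times S^2$ are formed inside $D$. Given $-2$-spheres $S_1,\dots,S_k$ and integers $a_1,\dots,a_k$, put $\gamma=\sum a_i\gamma_{S_i}$ and consider the condition
\begin{equation}\label{eq:cube}
\sum_{i=1}^k a_i\,([S_i]\cdot x)^3=0\qquad\text{for all }x\in H_2(M;\Z).
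\end{equation}

\begin{introthm}\label{thm:D}
Let $M$ be a closed simply-connected smooth 4-manifold with $b_2^{\pm}(M)\geq2$ and $b_2(M)\geq5$.
\begin{enumerate}
\item The twists along all simple $-2$-spheres generate a finitely generated subgroup of $\pi_1(\Homeo(M,D))$.
\item If the $S_i$ are simple, then $\gamma$ has finite order in $\pi_1(\Homeo(M,D))$ if and only if \eqref{eq:cube} holds. When $2\chi(M)+3\sigma(M)\neq0$, the same is true in $\pi_1(\Homeo(M))$.
\end{enumerate}
\end{introthm}

Auckly--Ruberman \cite[Section 1]{AR} point out that the behavior of the subgroups generated by these twists under stabilization was unknown. The next theorem determines it up to torsion, with no hypothesis on the spheres or on the intersection form.

\begin{introthm}\label{thm:E}
Let $M$ be any closed simply-connected smooth 4-manifold. Then $\gamma$ has finite order in $\pi_1(\Diff(M\#2(S^2\times S^2)))$ if and only if \eqref{eq:cube} holds.
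\end{introthm}

In both theorems the twists therefore span a group of rank at most $\binom{b_2(M)+2}{3}$.

\begin{rmk}
Theorem \ref{thm:A} does not cover every manifold in Lin's theorem. We need simple connectivity and simple spheres, and when $b_2^+=1$ or $b_2^-=1$ we treat only elliptic surfaces and their blow-ups. When $2\chi+3\sigma=0$, condition \eqref{eq:cube} still implies finite order in $\pi_1(\Homeo(M))$, but we do not prove the converse. We do not know whether one stabilization suffices in Theorem \ref{thm:E}.
\end{rmk}

\begin{rmk}
All of our gauge theory is quoted from \cite{Lin}. The cubic form in \eqref{eq:cube} comes from Kronheimer's observation, reported there, that a twist changes the cohomology ring of the associated bundle. Lin also used finite generation of a target group to find loops that are trivial as homotopy equivalences and as block diffeomorphisms. Finite generation is not known for $\pi_1(\Homeo(M))$, and Theorem \ref{thm:D} is our substitute for it. Studying diffeomorphisms through families of arcs or circles goes back to Wall \cite{Wall} and is central in Budney--Gabai \cite{BG}. The alternating sum in Section \ref{sec:arcs} is modeled on those in the theory of finite type invariants.
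\end{rmk}

\subsection{Organization of the paper}
Section \ref{sec:recall} recalls the twists and the results we quote. In Section \ref{sec:arcs} we prove a relation among the sixteen twists obtained by tubing a $-2$-sphere to four spheres of square zero. Section \ref{sec:lattice} is algebraic, and shows that such relations force a function on the roots of a lattice to be a cubic form. Theorems \ref{thm:D} and \ref{thm:E} are proved in Sections \ref{sec:top} and \ref{sec:stable}. The applications are in Section \ref{sec:exotic}.

\section{Recollection of generalized Dehn twists and 4-manifold topology}\label{sec:recall}

\subsection{The twists and their cubic forms}
Let $P$ be the unit disk bundle of $TS^2$, oriented so that the zero section has square $-2$. On $\partial P=SO(3)$, rotation of the fibers is right multiplication by $SO(2)$. The loop that rotates the fibers twice is null-homotopic in $SO(3)$, and the null-homotopy is unique up to homotopy since $\pi_2(SO(3))=0$. Inserting it in a collar gives an element of $\pi_1(\Diff_\partial(P))$.

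For an orientation-preserving embedding $\iota:P\to M$, extension by the identity gives a loop $\gamma_\iota$. If $\iota$ is only a topological embedding, this is a loop of homeomorphisms. For a smooth $-2$-sphere $S$ we set $\gamma_S=\gamma_\iota$, where $\iota$ is a tubular neighborhood respecting the orientation of $S$. This class depends only on the isotopy class of $S$.

The derivative $\rho:P\to P$ of a reflection of $S^2$ preserves the orientation of $P$ and reverses the zero section. It inverts the fiber rotations and normalizes the right action of $SO(3)$ on $\partial P$. Hence
\begin{equation}\label{eq:odd}
\gamma_{\iota\circ\rho}=-\gamma_\iota,\qquad \gamma_{-S}=-\gamma_S .
\end{equation}

The following lemma gives the ``only if'' parts of Theorems \ref{thm:D} and \ref{thm:E}. We identify $H_2$ with $H^2$.

\begin{lem}\label{lem:necessary}
Let $M$ be closed and simply-connected. Condition \eqref{eq:cube} holds in each of the following cases:
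\begin{enumerate}
\item $\gamma$ has finite order in $\pi_1(\Homeo(M,D))$;
\item $\gamma$ has finite order in $\pi_1(\Homeo(M))$, and $2\chi(M)+3\sigma(M)\neq0$;
\item $\gamma$ has finite order in $\pi_1(\Diff(M\#2(S^2\times S^2)))$.
\end{enumerate}
\end{lem}

\begin{proof}
A loop in $\Homeo(M,D)$ defines a bundle $\widetilde M\to S^2$ with a section through $D$. Each $x\in H^2(M;\Q)$ has a unique extension $\tilde x$ to $\widetilde M$ that vanishes on the section. Put
\[
C(x)=\langle\tilde x^3,[\widetilde M]\rangle,\qquad L(x)=\langle p_1(\widetilde M)\,\tilde x,[\widetilde M]\rangle .
\]
Both are additive in the loop, as one sees by pulling back along the pinch map $S^2\to S^2\vee S^2$.

Consider the loop $\gamma_S$, and let $\alpha=[S]$. Then $\widetilde M$ contains $\widetilde S=S^2\times S$, whose normal bundle has degree $-2$ on $S$ and degree $\pm2$ on $S^2$. So $\widetilde S^3=\langle p_1(\widetilde M),[\widetilde S]\rangle=-8\epsilon$ for a universal sign $\epsilon$. Write $x=x_0+t\alpha$ with $t=-(\alpha\cdot x)/2$. Since $\partial P$ is a rational homology sphere, $x_0$ is supported away from the neighborhood of $S$, where the bundle is a product. It thus contributes nothing, and
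\[
C(x)=\epsilon(\alpha\cdot x)^3,\qquad L(x)=4\epsilon(\alpha\cdot x).
\]
For $\gamma$ it follows that $\epsilon C$ is the left side of \eqref{eq:cube}, and that $L=-\frac13\nabla^2C$, where $\nabla^2$ is the Laplacian of the intersection form $q(x)=x\cdot x$.

Replace $\gamma$ by a multiple, so that it is trivial in the group in question. In case (1) we get $C=0$. In case (2), a topological trivialization gives $\tilde x=x+\ell(x)u$, where $u$ generates $H^2(S^2)$ and $\ell$ is linear. Rational Pontryagin classes are topological invariants, so $C=3q\ell$ and $L=3\sigma\ell$. As $\nabla^2(q\ell)=(2b_2+4)\ell=2\chi\ell$, we get $(2\chi+3\sigma)\ell=0$, and so $C=0$. In case (3), the same argument on $X=M\#2(S^2\times S^2)$ gives $C=3q_X\ell$. But $C$ does not involve the coordinates of the new summands, and $q_X$ does. So $\ell=0$.
\end{proof}

\subsection{Smooth independence}
We use Lin's theorems in the following form. The first is what the proof in \cite[Section 9.2]{Lin} establishes.

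\begin{thm}[Lin]\label{thm:Lin1}
Let $M$ be closed with $b_1(M)=0$. Let $\{S_i\}_{i\in\mathbb N}$ be $-2$-spheres in distinct classes, and let $d(\s)=0$. If $b_2^+>1$, put $m=\SW(M,\s)$. If $b_2^+=1$, assume that $c_1(\s)$ vanishes on every $S_i$, and let $m$ be the invariant of $\s$ in one of the two chambers. Suppose $m\neq0$. After passing to a subsequence, there is a homomorphism $\Psi:\pi_1(\Diff(M))\to\Z^\infty$ such that
\[
\Psi(\gamma_{S_i})\in\pm m\,\mathbf e_i+\langle\mathbf e_1,\dots,\mathbf e_{i-1}\rangle,
\]
where $\{\mathbf e_i\}$ is the standard basis.
\end{thm}

\begin{thm}[Lin {\cite[Sections 1.2 and 9.1]{Lin}}]\label{thm:Lin2}
Let $(M,\omega)$ be a closed symplectic 4-manifold. Consider $-2$-spheres on which the canonical class vanishes and whose classes are distinct up to sign. Their twists are linearly independent in $\pi_1(\Diff(M))$, and their span meets the image of $\pi_1(\Symp(M,\omega))$ trivially.
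\end{thm}

\subsection{Results on embeddings and homeomorphisms}
We write $\ks$ for the Kirby--Siebenmann invariant.

\begin{thm}\label{thm:top}
The following hold for topological 4-manifolds.
\begin{enumerate}
\item \textup{(Freedman \cite{Freedman,FQ})} Every unimodular form is the form of a closed simply-connected 4-manifold. For an odd form both values of $\ks$ occur, and for an even form $\ks=\sigma/8 \bmod 2$. An isometry between the forms of two such manifolds with equal $\ks$ is induced by a homeomorphism.
\item \textup{(Boyer \cite[Theorem 0.7 and Proposition 0.8]{Boyer})} Let $C,C'$ be compact and simply-connected, with rational homology sphere boundaries and equal $\ks$. Suppose an orientation-preserving homeomorphism $\partial C\to\partial C'$ and an isometry $H_2(C)\to H_2(C')$ induce the same map on $H_1$ of the boundaries. Then both are induced by one homeomorphism $C\to C'$.
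\item \textup{(Perron, Quinn; see \cite[Corollary C]{OP})} If $M$ is closed and simply-connected, an element of $\Homeo(M,D)$ acting trivially on $H_2(M)$ is isotopic to the identity relative to $D$.
\item \textup{(Lee--Wilczy\'nski \cite{LW90,LW93})} Let $N$ be closed and simply-connected, and let $x\in H_2(N)$ be a nonzero, non-characteristic class of divisibility $d$. Suppose
\[
b_2(N)\geq\bigl|\sigma(N)-2j(d-j)\,x\cdot x/d^2\bigr|\quad\text{for }0\leq j<d.
\]
Then $x$ is represented by a locally flat sphere whose complement has fundamental group $\Z/d$.
\end{enumerate}
\end{thm}

The inequality in (4) is automatic if $d=1$, or if $x\cdot x=0$. We also use two standard facts \cite{FQ}. Locally flat spheres have normal disk bundles, and any two orientation-preserving collared embeddings of $D^4$ in a connected 4-manifold are ambiently isotopic (the disk theorem).

We say that a sphere is \emph{dual} to a sphere $F$ of square zero if it meets $F$ transversely in exactly one point.

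\begin{thm}[Gabai {\cite[Theorem 1.2]{Gabai}}]\label{thm:bulb}
In a simply-connected smooth 4-manifold, two homologous embedded spheres that are dual to the same embedded sphere of square zero are smoothly isotopic.
\end{thm}

\begin{thm}[Goodwillie--Klein {\cite[Theorem B]{GK}}]\label{thm:GK}
Let $N$ be a smooth $n$-manifold with $n\geq4$, and let $r\geq2$. Let $Q_1,\dots,Q_r$ be compact manifold triads with the $\partial_0Q_i$ disjointly embedded in $\partial N$, and let $q_i$ be the handle dimension of $Q_i$ relative to $\partial_0Q_i$. Then the $r$-cube $J\mapsto\operatorname{Emb}(\bigsqcup_{j\in J}Q_j,N)$ of spaces of embeddings relative to the $\partial_0Q_j$ is $\bigl(3-n+\sum_i(n-q_i-2)\bigr)$-cartesian.
\end{thm}

\section{A relation among sixteen twists}\label{sec:arcs}

Let $W$ be a smooth 4-manifold containing a $-2$-sphere $S$ and spheres $A_1,\dots,A_4$ of square zero, all disjoint and in the interior. Choose disjoint arcs $\lambda_i$ from $S$ to $A_i$ whose interiors miss the five spheres. For $I\subset[4]=\{1,2,3,4\}$, let $S_I$ be obtained by tubing $S$ to $A_i$ along $\lambda_i$ for each $i\in I$, respecting orientations. It is a $-2$-sphere in the class $[S]+\sum_{i\in I}[A_i]$.

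\begin{pro}\label{pro:sixteen}
We have $\displaystyle\sum_{I\subset[4]}(-1)^{|I|}\gamma_{S_I}=0$ in $\pi_1(\Diff_\partial(W))$.
\end{pro}

\begin{proof}
We may replace $W$ by a regular neighborhood of the spheres and arcs, which is the boundary connected sum
\[
N=P\,\natural\,(S^2\times D^2)\,\natural\cdots\natural\,(S^2\times D^2).
\]
Attach a 3-handle $h_i\cong D^1\times D^3$ along a parallel copy of $A_i$ in $\partial N$, for each $i$. This turns the $i$-th summand $S^2\times D^2$ into a 4-ball $B_i$, so the result $P'=P\natural B_1\natural\cdots\natural B_4$ is diffeomorphic to $P$. Inside $P'$, the $h_i\subset B_i$ are thickened properly embedded arcs.

For $J\subset[4]$, let $G_J\subset\Diff_\partial(P')$ be the subgroup fixing $h_j$ pointwise for all $j\in J$. Thus $G_{[4]}\simeq\Diff_\partial(N)$. Let $E_J$ be the space of embeddings $\bigsqcup_{j\in J}h_j\to P'$ relative to the ends $\partial D^1\times D^3$, based at the inclusion. Isotopy extension gives fiber sequences $G_J\to G_\emptyset\to E_J$. The inclusion $\Diff_\partial(P)\to G_\emptyset$ is a weak equivalence and factors through $G_J$. So there are exact sequences, natural in $J$,
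\begin{equation}\label{eq:ses}
0\to\pi_2(E_J)\to\pi_1(G_J)\to\pi_1(G_\emptyset)\to0 .
\end{equation}

Let $\xi\in\pi_1(G_{[4]})$ be the alternating sum in the statement. In $N\cup h_i$ the sphere $A_i$ bounds a 3-ball missing the other spheres and tubes, so $S_{I\cup\{i\}}$ is isotopic to $S_I$ whenever $i\notin I$. The terms of $\xi$ therefore cancel in pairs in $\pi_1(G_{[4]\setminus\{i\}})$. By \eqref{eq:ses}, $\xi$ is the image of an element of
\[
K=\bigcap_{i=1}^4\ker\bigl(\pi_2(E_{[4]})\to\pi_2(E_{[4]\setminus\{i\}})\bigr).
\]
It remains to show that $K=0$.

We first identify $K$ with $\pi_2$ of the total homotopy fiber of the cube $E_\bullet$. Choose an embedding $c_k:P'\to P'$ with image disjoint from $B_k$. We take it isotopic to the identity through embeddings that are the identity outside a small neighborhood of $B_k$. For $k\notin J$ define
\[
s_k:E_J\to E_{J\cup\{k\}},\qquad s_k(u)=(c_k\circ u)\sqcup h_k .
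\]
These based maps commute with forgetting any handle $h_j$, $j\neq k$. Following $s_k$ by forgetting $h_k$ gives a map homotopic to the identity, by a based homotopy that is natural in $J$.

For $J\subset\{k+1,\dots,4\}$, let $T_k(J)$ be the total homotopy fiber of the $k$-cube $I\mapsto E_{I\cup J}$, where $I\subset\{1,\dots,k\}$. Then $T_0(J)=E_J$, and $T_k(J)$ is the homotopy fiber of $T_{k-1}(J\cup\{k\})\to T_{k-1}(J)$. This map has a homotopy section induced by $s_k$, so $\pi_2(T_k(J))$ is the kernel of the induced map on $\pi_2$. By induction, $\pi_2(T_4(\emptyset))\cong K$.

Finally apply Theorem \ref{thm:GK} with $n=r=4$ and $q_i=1$. The cube $E_\bullet$ is 3-cartesian, so $T_4(\emptyset)$ is 2-connected and $K=0$.
\end{proof}

\section{Functions on the roots of a lattice}\label{sec:lattice}

In this section $\Lambda$ is a nondegenerate even lattice of rank at least five that contains two orthogonal hyperbolic planes. A \emph{root} is a vector of square $-2$. A vector $v$ is \emph{split} in a lattice $L$ if $v\cdot L=\Z$.

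A \emph{frame} is a quadruple $(e,f,e',f')$ of isotropic vectors with $e\cdot f=e'\cdot f'=1$ and all other products zero. A \emph{standard pair} is a pair $(g,h)$ of orthogonal isotropic vectors for which $x\mapsto(x\cdot g,x\cdot h)$ maps $\Lambda$ onto $\Z^2$. Since $\Lambda$ is even, these are exactly the pairs that extend to a frame $(g^*,g,h^*,h)$. For isotropic $g$, put
\[
\Sigma_g=\{\beta\in\Lambda\mid\beta\cdot\beta=-2,\ \beta\cdot g=1\}.
\]
A \emph{form} is a homogeneous polynomial map on $\Lambda\otimes\Q$. We write $\Delta_w\psi(x)=\psi(x+w)-\psi(x)$.

\subsection{One and two hyperplane sections}
Fix a frame $(e,f,e',f')$. Let $\Lambda_1\neq0$ be its orthogonal complement and let $\Lambda_0=\langle e',f'\rangle\oplus\Lambda_1$. Write $q(x)=x\cdot x$. The map
\[
\beta(x)=e+x-\bigl(\tfrac12q(x)+1\bigr)f
\]
is a bijection $\Lambda_0\to\Sigma_f$. For isotropic $w\in\Lambda_0$ we have
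\begin{equation}\label{eq:line}
\beta(x+nw)=\beta(x)+n\bigl(w-(x\cdot w)f\bigr).
\end{equation}
Let $\mathcal W=\{e'+z-\frac12q(z)f'\mid z\in\Lambda_1\}$ be the set of isotropic $w\in\Lambda_0$ with $w\cdot f'=1$.

\begin{lem}\label{lem:poly}
Suppose a polynomial $p$ on $\Lambda_0\otimes\Q$ has degree at most $d$ on every line parallel to a vector of $\mathcal W$. Then $p(x)=\Phi(\beta(x))$ for a form $\Phi$ of degree $d$.
\end{lem}

\begin{proof}
The hypothesis says that $\partial_w^{d+1}p=0$ for $w\in\mathcal W$. It passes to homogeneous components, so assume that $p\neq0$ is homogeneous. Write $p=q^jr$ with $r$ not divisible by $q$. Since $\Lambda_0$ has rank at least three, the cone $q=0$ is irreducible, and the multiples of vectors in $\mathcal W$ are Zariski dense in it. So $r(w)\neq0$ for some $w\in\mathcal W$. If $x\cdot w\neq0$, then
\[
p(x+tw)=(q(x)+2t\,x\cdot w)^j\,r(x+tw)
\]
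has degree exactly $j+\deg r$ in $t$. Hence $j+\deg r\leq d$. Now $x$ is a linear function of $\beta=\beta(x)$, and $q(x)=-2-2\beta\cdot e$. So $p$ is a polynomial of degree at most $d$ in $\beta$, and we homogenize it using $\beta\cdot f=1$.
\end{proof}

\begin{lem}\label{lem:one}
Let $A$ be an abelian group and let $\psi:\Sigma_f\to A$. Suppose $\Delta_w^4(\psi\circ\beta)=0$ for all $w\in\mathcal W\cup\{f'\}$. Then the values of $\psi$ generate a finitely generated group. If $A$ is a $\Q$-vector space, then $\psi$ is the restriction of an $A$-valued cubic form.
\end{lem}

\begin{proof}
The set $\mathcal W\cup\{f'\}$ contains a basis of $\Lambda_0$. In these coordinates, every value of $\psi\circ\beta$ is an integer combination of its values at the points with all coordinates in $\{0,1,2,3\}$. If $A$ is a $\Q$-vector space, the same recurrences show that $\psi\circ\beta$ is a polynomial. Apply Lemma \ref{lem:poly} to its coordinates, with $d=3$.
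\end{proof}

\begin{lem}\label{lem:two}
Let $\psi$ be an odd function from $\pm\Sigma_f\cup\pm\Sigma_{f'}$ to a $\Q$-vector space. Suppose it agrees with a cubic form $\Phi_1$ on $\Sigma_f$ and with a cubic form $\Phi_2$ on $\Sigma_{f'}$. Then it is the restriction of a single cubic form.
\end{lem}

\begin{proof}
Parametrize $\Sigma_{f'}$ by $x\in\langle e',f'\rangle^\perp$ as above, with the two hyperbolic planes interchanged. Then $\Phi_2-\Phi_1$ becomes a polynomial $\theta(x)$, and $a=\beta\cdot f=x\cdot f$ is linear in $x$. Since $\psi$ and $\Phi_1$ are odd, $\theta$ vanishes at the lattice points with $a=\pm1$. So $\theta=(a^2-1)s$ for a polynomial $s$.

Take an isotropic direction $w$ with $w\cdot f=1$. Along it, $\theta$ has degree at most three by \eqref{eq:line}, and $a^2-1$ has degree two. So $s$ has degree at most one. By Lemma \ref{lem:poly}, $s=\ell(\beta)$ for a linear form $\ell$. The cubic form
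\[
\Phi(\beta)=\Phi_1(\beta)+\bigl((\beta\cdot f)^2+\tfrac12\beta\cdot\beta\bigr)\ell(\beta)
\]
equals $\Phi_1$ on $\Sigma_f$ and $\Phi_2$ on $\Sigma_{f'}$.
\end{proof}

\subsection{All split roots}
Let $R$ be the set of roots that are split in $\Lambda$. We call $\psi:R\to A$ \emph{admissible} if it is odd and
\begin{equation}\label{eq:adm}
\Delta_w^4\psi(\beta)=0
\end{equation}
whenever $w$ is an isotropic vector in a hyperbolic plane orthogonal to $\beta\in R$. In that situation every $\beta+nw$ lies in $R$.

An admissible function satisfies the hypothesis of Lemma \ref{lem:one} for every frame. Indeed, given $w\in\mathcal W\cup\{f'\}$, choose $w^*\in\Lambda_0$ with $w\cdot w^*=1$. Then $w-(x\cdot w)f$ and $w^*-(x\cdot w^*)f$ span a hyperbolic plane orthogonal to $\beta(x)$, and \eqref{eq:line} applies.

Given an admissible $\psi$, call a split isotropic vector $g$ \emph{null} if $\psi$ vanishes on $\Sigma_g$. Then $-g$ is null as well.

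\begin{lem}\label{lem:plane}
If $(g,h)$ is a standard pair of null vectors, then every primitive vector of $\langle g,h\rangle$ is null.
\end{lem}

\begin{proof}
By the Euclidean algorithm, it suffices to treat $g+h$. Extend the pair to a frame $(g^*,g,h^*,h)$ and let $\beta\in\Sigma_{g+h}$. Put
\[
w=g^*-h^*-\bigl((g^*-h^*)\cdot\beta\bigr)(g+h),\qquad v=g-(g\cdot\beta)(g+h).
\]
These vectors are isotropic and orthogonal to $\beta$, and $w\cdot v=1$. So \eqref{eq:adm} holds at every point of the line $\beta+\Z w$, where we replace $v$ by the corresponding vector at each point. The line lies in $\Sigma_{g+h}$, and $w\cdot g=1$. It therefore has four consecutive points whose products with $(g,h)$ are $(-1,2)$, $(0,1)$, $(1,0)$ and $(2,-1)$. The function $\psi$ vanishes at these four points, hence on the whole line.
\end{proof}

Choose a basis $z_1,\dots,z_r$ of $\Lambda_1$, and put $w_i=e+z_i-\frac12q(z_i)f$. Note that $(w_i,f,e',f')$ is a frame.

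\begin{lem}\label{lem:propagate}
If $\psi$ is admissible and $e,f,e',f',w_1,\dots,w_r$ are null, then $\psi=0$.
\end{lem}

\begin{proof}
Call a null vector $h$ \emph{full} if every isotropic $g$ with $g\cdot h=1$ is null.

\emph{Step 1: a criterion.} Let $k,h$ be null with $k\cdot h=1$. Suppose $L=\langle k,h\rangle^\perp$ is generated by null vectors that are split in $L$. We claim that $h$ is full.

The isotropic vectors with $g\cdot h=1$ are $g_y=k+y-\frac12q(y)h$ for $y\in L$, and $g_0$ is null. Suppose $g_y$ is null, and let $w$ be one of the generators. The pair $(w,h)$ is standard, so $w'=w-(w\cdot y)h$ is null by Lemma \ref{lem:plane}. The pair $(g_y,w')$ is standard too, so $g_{y\pm w}=g_y\pm w'$ is null. This proves the claim. In particular, $f'$ is full.

\emph{Step 2: if $h$ is full and $(h,h')$ is a standard pair, then $h'$ is full.} Extend the pair to a frame $(k,h,k',h')$. The vectors $k$, $k+k'$ and $k+h'$ are null because $h$ is full. By Lemma \ref{lem:plane}, so are $k'$ and $h'$. The lattice $\langle k',h'\rangle^\perp$ is generated by $h$ and the vectors $k+z-\frac12q(z)h$, with $z$ orthogonal to the frame. These are null and split in that lattice, so Step 1 applies.

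\emph{Step 3.} Identify $\Pi=\langle e,f,e',f'\rangle$ with the integer $2\times2$ matrices, with $q=2\det$. Its primitive isotropic vectors are the matrices $uv^T$ with $u,v\in\Z^2$ primitive. If $(u,u')$ is a basis of $\Z^2$, then $(uv^T,u'v^T)$ is a standard pair, and likewise in the variable $v$. By Step 2, every primitive isotropic vector of $\Pi$ is full.

Now let $\beta\in R$. Put its $\Pi$-component in Smith normal form using $SL_2(\Z)\times SL_2(\Z)$. This gives a frame $(\bar e,\bar f,\bar e',\bar f')$ of $\Pi$ such that $\beta\cdot\bar e'=\beta\cdot\bar f'=0$ and $\beta\cdot\bar f$ divides $\beta\cdot\bar e$. As $\beta$ is split, some $z\in\Lambda_1$ has $\beta\cdot z$ coprime to $\beta\cdot\bar f$. The vector $g=\bar e'+z-\frac12q(z)\bar f'$ is null because $\bar f'$ is full, and $\beta\cdot g=\beta\cdot z$. So some primitive $h\in\langle\bar f,g\rangle$ has $\beta\cdot h=1$. Since $(\bar f,g)$ is a standard pair, $h$ is null, and $\psi(\beta)=0$.
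\end{proof}

\begin{pro}\label{pro:lattice}
Let $\psi:R\to A$ be admissible. Then its values generate a finitely generated group, and the induced map $R\to A\otimes\Q$ is the restriction of a cubic form.
\end{pro}

\begin{proof}
Let $A_0$ be generated by the values of $\psi$ on the sets $\Sigma_g$, for the $r+4$ vectors $g$ in Lemma \ref{lem:propagate}. It is finitely generated by Lemma \ref{lem:one}. Lemma \ref{lem:propagate}, applied to $A/A_0$, shows that all values lie in $A_0$.

For the second claim, assume $A$ is a $\Q$-vector space. Cubic forms are admissible. By Lemmas \ref{lem:one} and \ref{lem:two}, we may subtract one and assume that $f$ and $f'$ are null. By Lemma \ref{lem:plane}, $\psi(\beta)=0$ whenever $\beta\cdot f$ and $\beta\cdot f'$ are coprime.

Consider any frame of the form $(\bar e,f,\bar e',f')$. The elements of $\Sigma_{\bar e'}$ are
\[
\beta=f'+a\bar e+bf+z-\bigl(ab+\tfrac12q(z)+1\bigr)\bar e',
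\]
with $a,b\in\Z$ and $z$ orthogonal to this frame. By Lemma \ref{lem:one}, $\psi$ is a polynomial in $(a,b,z)$ on this set. It vanishes whenever $a$ is coprime to $\frac12q(z)+1$. For each $z$ with $q(z)\neq-2$, this holds for infinitely many $a$ and all $b$. So the polynomial is zero and $\bar e'$ is null. By symmetry, $\bar e$ is null. In particular $e$, $e'$ and all the $w_i$ are null, and Lemma \ref{lem:propagate} gives $\psi=0$.
\end{proof}

\section{Relations in the homeomorphism group}\label{sec:top}

Let $M$ be a closed simply-connected smooth 4-manifold and let $H=H_2(M;\Z)$. All topological embeddings of codimension zero are assumed to preserve orientation and to extend over an exterior collar. Roots of $H$ are primitive. By Theorem \ref{thm:top}(4) and the disk theorem, every non-characteristic root $\alpha$ is the class of a topological embedding $\iota:P\to M\setminus D$ such that $M\setminus\iota(P)$ is simply-connected.

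\begin{lem}\label{lem:welldefined}
The element $\gamma_\iota\in\pi_1(\Homeo(M,D))$ depends only on $\alpha$.
\end{lem}

\begin{proof}
Let $\iota,\iota'$ be two such embeddings, with closed complements $C,C'$. Inclusion identifies both $H_2(C)$ and $H_2(C')$ with $\alpha^\perp$, and $\ks(C)=\ks(C')$ by additivity. Since $H_1(\partial P)=\Z/2$ has no nontrivial automorphism, the identity of $\alpha^\perp$ is compatible with $\iota'\circ\iota^{-1}$ on the boundary.

Theorem \ref{thm:top}(2) now gives a homeomorphism $h$ of $M$ with $h\circ\iota=\iota'$ that acts trivially on $\alpha^\perp$, and hence on $H$. By the disk theorem in $C'$, we may assume that $h$ fixes $D$. By Theorem \ref{thm:top}(3), $h$ is in the identity component of $\Homeo(M,D)$. So $\gamma_{\iota'}=h\gamma_\iota h^{-1}$ is homotopic to $\gamma_\iota$.
\end{proof}

Denote this element by $\varphi(\alpha)$. The function $\varphi$ is odd by \eqref{eq:odd}, and $\varphi([S])=\gamma_S$ for every simple $-2$-sphere $S$.

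\begin{pro}\label{pro:five}
Let $H=H_0\oplus H_1$ be an orthogonal splitting in which $H_1$ has rank two and signature zero. Let $\alpha\in H_0$ be a root that is not characteristic in $H_0$, and let $w\in H_1$ be a nonzero isotropic vector. If $H_1$ is odd, assume that $w\in2H_1$. Then $\Delta_w^4\varphi(\alpha)=0$.
\end{pro}

\begin{proof}
The roots $\alpha+nw$ are not characteristic, so the statement makes sense.

Choose closed simply-connected topological manifolds $M_0,M_1$ with forms $H_0,H_1$ and with $\ks(M_0)=\ks(M_1)$. If $H_1$ is odd, this is possible because $\ks(M_1)$ can be chosen freely. If $H_1$ is even, take $M_1=S^2\times S^2$. We can then arrange $\ks(M_0)=0$, either because $H_0$ is odd or by Rokhlin's theorem for $M$. By Theorem \ref{thm:top}(1), there is a homeomorphism $M_0\#M_1\cong M$ that induces the given splitting.

By Theorem \ref{thm:top}(4), there is an embedding $P\to M_0$ in the class $\alpha$ with simply-connected complement. There is also an embedding $S^2\times D^2\to M_1$ in the class $w$. For $M_1=S^2\times S^2$ this is clear. If $H_1$ is odd, then $w\in2H_1$ is not characteristic, and Theorem \ref{thm:top}(4) applies again.

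Let $S\subset P$ be the zero section, and let $A_1,\dots,A_4$ be parallel copies of the core of $S^2\times D^2$. Form $M_0\#M_1$ using small balls in $P$ and in $S^2\times D^2$ that miss these spheres. We obtain a topological embedding in $M$ of the smooth manifold
\[
W=P\#(S^2\times D^2),
\]
and we may assume that it misses $D$. Choose arcs $\lambda_i$ in $W$ and form the spheres $S_I$ of Section \ref{sec:arcs}. They have classes $\alpha+|I|w$.

We check that $M\setminus S_I$ is simply-connected. Its fundamental group is normally generated by a meridian. The manifold $M_0\setminus S$ is simply-connected, and remains so after we remove the summing ball and thin neighborhoods of the arcs. What is left lies in $M\setminus S_I$ and contains a meridian of $S_I$. So the meridian is trivial.

Extension by the identity, $\Diff_\partial(W)\to\Homeo(M,D)$, therefore sends $\gamma_{S_I}$ to $\varphi(\alpha+|I|w)$. Proposition \ref{pro:sixteen} becomes
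\[
\sum_{j=0}^4(-1)^j\binom4j\varphi(\alpha+jw)=0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
By the classification of indefinite unimodular forms, $H$ contains two orthogonal hyperbolic planes. Let $\Lambda\subset H$ be the sublattice of vectors of even square, which has index at most two. It satisfies the assumptions of Section \ref{sec:lattice}.

Every root $\alpha$ of $H$ lies in $\Lambda$. It fails to be split in $\Lambda$ exactly when $\alpha\cdot\Lambda\subset2\Z$, that is, when $\alpha$ is zero or characteristic modulo $2$. As $\alpha$ is primitive, $R$ is the set of non-characteristic roots.

A hyperbolic plane orthogonal to $\alpha\in R$ is an even orthogonal summand of $H$, so $\alpha$ is not characteristic in its complement. By Proposition \ref{pro:five}, $\varphi$ is admissible. Proposition \ref{pro:lattice} gives (1), and shows that $\varphi$ is rationally a cubic form $\Phi$.

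The functions $\alpha\mapsto(\alpha\cdot x)^3$ span the space of scalar cubic forms. So \eqref{eq:cube} implies $\sum a_i\Phi([S_i])=0$, which means that $\gamma$ has finite order in $\pi_1(\Homeo(M,D))$, and hence in $\pi_1(\Homeo(M))$. The converse statements are in Lemma \ref{lem:necessary}.
\end{proof}

\section{Relations after two stabilizations}\label{sec:stable}

Let $X=M\#2(S^2\times S^2)$. Denote the standard spheres in the two summands by $E,F$ and $E',F'$, and their classes by $e,f,e',f'$. We may assume that $M$ contains a $-2$-sphere. The sublattice $\Lambda\subset H_2(X)$ of vectors of even square then satisfies the assumptions of Section \ref{sec:lattice}, with frame $(e,f,e',f')$.

The next lemma is an application of Norman's trick \cite{Norman}.

\begin{lem}\label{lem:norman}
Let $Y$ be closed and simply-connected, and let $E,F$ be the standard spheres in $Y\#(S^2\times S^2)$.
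\begin{enumerate}
\item Every class $\beta$ with $\beta\cdot f=\pm1$ is represented by an embedded sphere dual to $F$. If $Y=M\#(S^2\times S^2)$ and $\beta\cdot f'=\pm1$, the sphere can be chosen dual to $F'$ as well.
\item Let $S$ be a sphere dual to $F$, and let $A$ be an embedded sphere disjoint from $F$. Then the class $[A]-\frac{[A]\cdot[S]}{[S]\cdot f}f$ is represented by an embedded sphere disjoint from $S\cup F$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Tube $\pm E$ to an immersed sphere in $Y$ that represents the $H_2(Y)$-component of $\beta$. In the second case, build that immersed sphere from $\pm E'$, parallel copies of $F'$ and an immersed sphere in $M$, so that it meets $F'$ once. The result meets $F$ once.

Remove each double point by tubing one sheet, along an arc in the sphere, to a parallel copy of $F$. This changes the class by a multiple of $f$. Correct the class by adding parallel copies of $\pm F$ and resolving the single intersection point of each with the sphere. None of these steps creates an intersection with $F$ or $F'$.

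(2) At each point of $A\cap S$, tube $A$ along an arc in $S$ to a parallel copy of $F$, using disjoint arcs. The resulting sphere misses $S\cup F$. Its class is $[A]+kf$, and $k$ is determined by orthogonality to $[S]$.
\end{proof}

For $\beta\in\pm\Sigma_f\cup\pm\Sigma_{f'}$, define $\psi(\beta)\in\pi_1(\Diff(X))\otimes\Q$ to be the twist along any sphere in the class $\beta$ that is dual to $F$ or to $F'$. By Theorem \ref{thm:bulb}, all choices dual to $F$ agree, as do all choices dual to $F'$. When both kinds exist, Lemma \ref{lem:norman}(1) gives a sphere of both kinds. So $\psi$ is well-defined, and it is odd by \eqref{eq:odd}.

\begin{lem}\label{lem:stablecubic}
The function $\psi$ is the restriction of a cubic form $\Phi$.
\end{lem}

\begin{proof}
Let $x\in\Lambda_0$ and $w\in\mathcal W\cup\{f'\}$. Choose a sphere $S$ in the class $\beta(x)$ that is dual to $F$. The class $w$ is represented by an embedded sphere in $M\#(S^2\times S^2)$, away from $F$. This is $F'$ if $w=f'$, and otherwise it is given by Lemma \ref{lem:norman}(1) for the pair $E',F'$. By Lemma \ref{lem:norman}(2), the isotropic class $w-(x\cdot w)f$ is represented by an embedded sphere disjoint from $S\cup F$.

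Apply Proposition \ref{pro:sixteen} to $S$ and four parallel copies of this sphere, with arcs missing $F$. Every $S_I$ is dual to $F$, and has class $\beta(x+|I|w)$ by \eqref{eq:line}. So $\Delta_w^4(\psi\circ\beta)=0$. By Lemma \ref{lem:one}, $\psi$ agrees with a cubic form on $\Sigma_f$. The same holds on $\Sigma_{f'}$ by symmetry, and Lemma \ref{lem:two} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
Let $S\subset M\setminus D$ be any $-2$-sphere, with class $\alpha$. We claim that $\gamma_S=\Phi(\alpha)$ in $\pi_1(\Diff(X))\otimes\Q$.

Take a thin product $E\times[0,1]\subset X$ of parallel copies of $E$. Let $A_1$ and $A_2$ be its two boundary spheres, oriented to have classes $e$ and $-e$. Choose an arc $\lambda_1$ from $S$ to a point $(p,0)\in A_1$ whose interior misses this product. Let $\lambda_2$ run parallel to $\lambda_1$ and then alongside $\{p\}\times[0,1]$ to $A_2$. Define $A_3,A_4,\lambda_3,\lambda_4$ in the same way from $E'$. We choose the two configurations disjoint, and all arcs disjoint from $F\cup F'$.

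Consider the sixteen spheres $S_I$. If $I$ contains exactly one of $1,2$, then $S_I$ is dual to $F$. If it contains exactly one of $3,4$, then $S_I$ is dual to $F'$. In these cases $\gamma_{S_I}=\Phi([S_I])$ by Lemma \ref{lem:stablecubic}.

The remaining sets are $\emptyset$, $\{1,2\}$, $\{3,4\}$ and $[4]$. For each of these, $S_I$ is isotopic to $S$. To see this, slide the foot of the second tube along the first tube onto $A_1$. This exhibits $S_{\{1,2\}}$ as $S$ tubed to the boundary of the 3-ball $(E\setminus\text{disk})\times[0,1]$, which is disjoint from $S$. The pair $\{3,4\}$ is treated in the same way, independently.

Since $\Phi$ has degree three, $\sum_I(-1)^{|I|}\Phi([S_I])=0$. Subtract this from the relation of Proposition \ref{pro:sixteen}. Only the four remaining sets contribute, all with positive sign, and we get $4(\gamma_S-\Phi(\alpha))=0$. This proves the claim.

As in the proof of Theorem \ref{thm:D}, condition \eqref{eq:cube} now implies that $\gamma$ has finite order. The converse is Lemma \ref{lem:necessary}(3).
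\end{proof}

\section{Construction of exotic loops}\label{sec:exotic}

\subsection{The general case}

\begin{lem}\label{lem:summand}
In the situation of Theorem \ref{thm:Lin1}, suppose the $\gamma_{S_i}$ generate a finitely generated subgroup of $\pi_1(\Homeo(M))$. Then the kernel of \eqref{eq:map} has a $\Z^\infty$-summand. If $m=\pm1$, then the kernel contains a $\Z^\infty$-summand of $\pi_1(\Diff(M))$ that consists of combinations of the $\gamma_{S_i}$.
\end{lem}

\begin{proof}
Pass to the subsequence of Theorem \ref{thm:Lin1}. The twists form a basis of a subgroup $T\subset\pi_1(\Diff(M))$ on which $\Psi$ is injective. The image of $T$ in $\pi_1(\Homeo(M))$ is finitely generated, say by the first $N$ twists. For each $i>N$, subtract a combination of these from $\gamma_{S_i}$ to get an element $y_i$ of the kernel $K$ of \eqref{eq:map}. The $y_i$ form a basis of a summand $Z\cong\Z^\infty$ of $T$.

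The subgroup $\Psi(K)\subset\Z^\infty$ is free, and has infinite rank because it contains $\Psi(Z)$. So $K\to\Psi(K)$ splits, which proves the first claim. If $m=\pm1$, then $\Psi|_T$ is an isomorphism. Hence $T$, and with it $Z$, is a summand of $\pi_1(\Diff(M))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The existence of $\s$ with $d(\s)=0$ forces $b_2^+$ to be odd. So $b_2^+\geq3$ and $b_2\geq5$. Combine Theorem \ref{thm:D}(1) with Lemma \ref{lem:summand}.
\end{proof}

\subsection{Complex surfaces}
For a K\"ahler surface, the canonical $\mathrm{spin}^c$ structure has $d(\s)=0$ and invariant $\pm1$, in a suitable chamber when $b_2^+=1$ \cite{Taubes}. We will also use that reflection in the class of a $-2$-sphere is realized by a diffeomorphism supported near the sphere. Simple spheres remain simple under diffeomorphisms and under blowing up away from them.

\begin{proof}[Proof of Corollary \ref{cor:B}]
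We first construct $Z$.

\emph{Elliptic surfaces.} A simply-connected relatively minimal elliptic surface is diffeomorphic to $E(n)_{p,q}$ with $n\geq1$ and $p,q$ coprime \cite[Section 8.3]{GS}. We take a K\"ahler model with a singular fiber of type $\widetilde E_8$. Let $F\neq0$ be the fiber class.

The nine components of the singular fiber are simple, since each meets another once. Eight of them span a negative definite $E_8$-lattice. Let $\alpha$ be the class of one of these eight. The reflections in the nine components fix $F$ and generate the affine Weyl group, whose translations take $\alpha$ to every $\alpha+nF$. So each $\alpha+nF$ is represented by a simple sphere $S_n$, on which the canonical class vanishes. The same holds after blowing up.

If $b_2^+>1$, Theorem \ref{thm:A} applies. If $b_2^+=1$, the minimal surface has $b_2=10$ and $\sigma=-8$. The orthogonal complement $H_1$ of the $E_8$-lattice in its homology has rank two and signature zero, and contains $F$. Let $H_0$ be the sum of the $E_8$-lattice and the exceptional classes. Proposition \ref{pro:five} applies to $\alpha$ with $w=2F$. Moving the splitting by the affine Weyl group, it applies to every $\alpha+nF$. Hence all $\varphi(\alpha+2nF)$ are integer combinations of the four with $0\leq n\leq3$. Now use Lemma \ref{lem:summand} for the spheres $S_{2n}$.

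\emph{Complete intersections.} The complement of a generic hyperplane section of $M$ is the Milnor fiber of the cone over that section, which is an isolated complete intersection singularity. Its vanishing cycles span the Milnor lattice. Up to sign, they form one orbit under the monodromy group, which is generated by the reflections in them \cite[Chapter 7]{Looijenga}.

Their images in $H_2(M)$ span the orthogonal complement of the hyperplane class. This is nondegenerate, and is not negative definite since $b_2^+>1$. A finite system of roots closed under its reflections spans a definite lattice, so there are infinitely many vanishing classes in $H_2(M)$. The singularity is not of type $A_1$, so it deforms to an $A_2$-singularity. Thus two vanishing spheres meet transversely in one point. It follows that $b_2^-\geq2$ and that every vanishing class is represented by a simple sphere. Theorem \ref{thm:A} applies to $M$ and to its blow-ups. The canonical class again vanishes on the spheres.

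It remains to check the four additional statements.

(1) This is Theorem \ref{thm:Lin2}.

(2) By Theorem \ref{thm:E}, the image of $Z$ in $\pi_1(\Diff(M\#2(S^2\times S^2)))$ has finite rank. So the kernel has infinite rank.

(3) Let $\{y_i\}$ be a basis of $Z$. The Pontryagin products $y_{i_1}\cdots y_{i_k}$ with $i_1<\dots<i_k$ map to zero in $H_k(\Homeo_0(M))$. A retraction onto $Z$ induces a map $H_k(\Diff_0(M))\to H_k(K(Z,1))=\bigwedge^kZ$ that sends these products to a basis. So they span a $\Z^\infty$-summand. (Compare the use of the $H$-space structure in \cite[Section 1]{AR}.)

(4) The bundles with clutching functions $ny_1$, $n\geq1$, are topologically trivial. Isomorphic bundles have clutching functions related by an automorphism of $\pi_1(\Diff(M))$. Since $y_1$ generates a summand, the largest integer dividing $ny_1$ is $n$. So the bundles are pairwise non-isomorphic.
\end{proof}

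\begin{proof}[Proof of Corollary \ref{cor:C}]
The spheres $S_n$ were constructed above. For $K3$, the class $F$ is a primitive isotropic vector in the orthogonal complement of the $E_8$-lattice, which is even and unimodular. So $F$ lies in a hyperbolic plane orthogonal to $\alpha$. By Proposition \ref{pro:five}, the given combination vanishes in $\pi_1(\Homeo(K3))$. By Theorem \ref{thm:Lin2}, it has infinite order in $\pi_1(\Diff(K3))$.
\end{proof}

\end{document}
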